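\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\K{\mathbb K}
\def\N{\mathbb N}
\def\P{\mathcal P}
\def\B{\mathcal B}
\def\M{\mathbf M}
\def\bu{\mathbf u}
\def\SG{\mathfrak S}
\def\As{\mathrm{As}}
\def\Com{\mathrm{Com}}
\def\Sym{\mathrm{Sym}}
\def\QSym{\mathrm{QSym}}
\def\WQSym{\mathbf{WQSym}}
\def\FQSym{\mathbf{FQSym}}

\title{Construction of iterated dendriform trialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We split the operations of an operad $\P$ by means of $d$ orders on the
variables. For each $d\ge1$, the resulting algebras of quasi-symmetric
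functions are free for the split operations if and only if the algebras of
symmetric functions are free over $\P$. This gives polynomial realizations of
the free $d$-fold split associative, commutative and Lie algebras, and of the
free algebras with $d$ commuting Baxter operators.

\medskip\noindent{\bf R\'esum\'e.}
Nous d\'eterminons les op\'erades dont les fonctions quasi-sym\'etriques \`a
$d$ param\`etres forment des alg\`ebres libres pour le scindement tridendriforme
it\'er\'e, et en d\'eduisons des r\'ealisations polynomiales d'alg\`ebres libres.
\end{abstract}

\section*{Version fran\c caise abr\'eg\'ee}

Si les variables sont index\'ees par $\N^d$, la comparaison des maxima de chaque
coordonn\'ee scinde les op\'erations d'une op\'erade $\P$ en celles d'une
op\'erade $\P_d$. Les fonctions quasi-sym\'etriques forment des
$\P_d$-alg\`ebres libres si et seulement si les fonctions sym\'etriques forment
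des $\P$-alg\`ebres libres (Th\'eor\`eme~\ref{main}). C'est le cas des
op\'erades associative, commutative, de Lie et pr\'e-Lie, et la somme des
variables engendre alors une $\P_d$-alg\`ebre libre
(Th\'eor\`eme~\ref{examples}). Dans le cas associatif, nous donnons des
g\'en\'erateurs libres explicites, sur tout anneau commutatif
(Th\'eor\`eme~\ref{assoc}). Enfin, le th\'eor\`eme de Rota sur l'alg\`ebre de
Baxter standard s'\'etend \`a $d$ op\'erateurs qui commutent
(Th\'eor\`eme~\ref{rota}).

\section{Introduction}

A product can be split in two ways. One can split its defining relations, a
procedure which applies to any operad and can be repeated \cite{BBGN,GK}. One
can also realize it on polynomials, and sort the terms according to the place of
the greatest variable. Novelli and Thibon \cite{NT1} showed that the two
procedures agree for one splitting of the associative product: the sum of the
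letters of an infinite ordered alphabet generates a free dendriform trialgebra
in the sense of Loday and Ronco \cite{LR}. They then conjectured \cite{NT2} that
the whole algebra $\WQSym$ of packed words is a free trialgebra. This was proved
by Burgunder and Ronco \cite{BR}; see also \cite{BCR,Vong2}. For two splittings
into two parts each, Foissy \cite{Foi} and Vong \cite{Vong1} realized the free
quadri-algebra on one generator, as conjectured by Aguiar and Loday \cite{AL}.
We know of no such realization for the next cases, Leroux's ennea-algebras and
octo-algebras \cite{Ler1,Ler2}.

This Note treats any number $d$ of splittings of any operad. We determine
exactly when the whole algebra of quasi-symmetric functions is free, and the
answer does not depend on $d$. The theorems of \cite{NT1} and \cite{BR} on
$\WQSym$ are the associative case with $d=1$.

The proof uses the passage from species to graded algebras (see \cite{Liv}) and
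the Lyndon bases of Radford and Hoffman \cite{Rad,Hof}. The idea of tensoring
bases adapted to all factorizations at once goes back to Segre products of
Koszul algebras \cite{BF} and Hadamard products of free monoids \cite{AM}.
Tensor products of dendriform algebras are also the tool of \cite{Foi}.

Throughout, $\K$ is a field of characteristic $0$, and $\P$ is an operad with
finite-dimensional components, $\P(0)=0$ and $\P(1)=\K$. We write $\P[I]$ for its
operations with inputs indexed by a finite set $I$, and $\N=\{1,2,\dots\}$. For
set partitions, $\rho\le\pi$ means that $\rho$ refines $\pi$.

\section{Split operations and quasi-symmetric functions}

Fix $d\ge0$. A \emph{marking} of a finite set $I$ is a $d$-tuple
$H=(H_1,\dots,H_d)$ of nonempty subsets of $I$. If $\pi$ is a partition of $I$,
let $H/\pi$ be the marking of $\pi$ whose $j$th component is the set of blocks
meeting $H_j$. For a block $B$, put $H|B=(H_1\cap B,\dots,H_d\cap B)$.

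\begin{definition}
A \emph{$\P_d$-algebra} is a vector space with multilinear operations $\mu_H$,
for $\mu\in\P[I]$ and $H$ a marking of $I$. They are linear in $\mu$ and
compatible with relabelling, the unit of $\P$ acts as the identity, and
\begin{equation}\label{split}
\bigl(\mu\circ(\nu_B)_{B\in\pi}\bigr)_H
=\mu_{H/\pi}\circ\bigl((\nu_B)_{H|B}\bigr)_{B\in\pi}
\qquad(\mu\in\P[\pi],\ \nu_B\in\P[B]).
\end{equation}
An empty component in a subscript stands for the sum over all nonempty subsets.
\end{definition}

Formula \eqref{split} defines $t_H$ recursively for any tree monomial $t$. By
summation it remains true when components of $H$ are empty, so this definition
is compatible with grafting. Hence, if $\P$ has generators $e$ and relations
$r$, then $\P_d$ has generators $e_H$ and relations $r_H$. Thus $\P_0=\P$, the
operad $\P_1$ is the post-$\P$ of \cite{BBGN,GK}, and $\P_{d+1}=(\P_d)_1$.

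For $\As_1$, the subsets $\{1\},\{1,2\},\{2\}$ give the products
$\prec,\circ,\succ$, and the seven nonempty subsets of $\{1,2,3\}$ give the
relations of dendriform trialgebras. In general $\As_d$ has $3^d$ products and
$7^d$ relations. The $\As_2$-algebras are the ennea-algebras of \cite{Ler1},
with parameter $1$.

Let $X$ be a finite set of colours, and $A=\{a_{x,p}\mid x\in X,\ p\in\N^d\}$. Let
$$
\P\langle A\rangle=\bigoplus_{n\ge1}\bigl(\P(n)\otimes\K^{A^n}\bigr)_{\SG_n}
$$
be the $\P$-algebra of formal series of bounded degree in $A$. For a monomial
$y$, let $\max_j(y)$ be the greatest $j$th coordinate of an index $p$ occurring
in $y$. Given monomials $y_1,\dots,y_r$, we set
$$
\mu_H(y_1,\dots,y_r)=\mu(y_1,\dots,y_r)
$$
if, for every $j$, $H_j$ is the set of those $i$ for which $\max_j(y_i)$ is
greatest. Otherwise we set $\mu_H(y_1,\dots,y_r)=0$.

\begin{lemma}\label{structure}
With these operations, $\P\langle A\rangle$ is a $\P_d$-algebra.
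\end{lemma}

Indeed, a maximum is reached exactly on $H_j$ if and only if it is reached in
exactly the blocks meeting $H_j$, and on $H_j\cap B$ inside each such block $B$.
The other blocks are subject to no internal condition, which accounts for the
sums in \eqref{split}. \qed

\medskip
To \emph{pack} a word over $\N$ is to replace its distinct letters, in
increasing order, by $1,2,\dots$ For a $d$-tuple $\bu=(u^1,\dots,u^d)$ of packed
words of length $n$, for $\mu\in\P(n)$ and $x_1,\dots,x_n\in X$, form the series
\begin{equation}\label{Mu}
\sum\mu(a_{x_1,p_1},\dots,a_{x_n,p_n}),
\end{equation}
summed over the $(p_1,\dots,p_n)$ whose word of $j$th coordinates packs to $u^j$
for each $j$. These series span a $\P_d$-subalgebra $\QSym_d^\P(X)$ (see
Section~\ref{packed}). Its component of degree one has the basis
$$
\M_x=\sum_{p\in\N^d}a_{x,p}\qquad(x\in X).
$$
With one colour, $\QSym_1^\As$ is $\WQSym^+$, and $\QSym_2^\Com$ is the
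augmentation ideal of the two-parameter quasi-symmetric functions of \cite{DS}.

Let $\Sym^\P(X)$ be the $\P$-algebra of series in the $a_{x,p}$, $p\in\N$, which
are invariant under the permutations of $\N$. We say that $\P$ has the
\emph{Wolf property} if $\Sym^\P(X)$ is a free $\P$-algebra for every $X$. The
name refers to Wolf's theorem on symmetric functions of noncommuting variables
\cite{Wolf}.

\begin{theorem}\label{main}
Fix $d\ge1$. Then $\QSym_d^\P(X)$ is a free $\P_d$-algebra for every $X$ if and
only if $\P$ has the Wolf property.
\end{theorem}

An operad is \emph{Nielsen--Schreier} if all subalgebras of its free algebras
are free. This holds for Lie algebras (Shirshov--Witt), magmatic algebras
(Kurosh) and pre-Lie algebras (Dotsenko--Umirbaev); see \cite{DU}.

\begin{theorem}\label{examples}
The operads $\As$ and $\Com$, and all Nielsen--Schreier operads, have the Wolf
property. For every operad with this property and every $d\ge1$, the $\M_x$
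freely generate a $\P_d$-subalgebra of $\P\langle A\rangle$.
\end{theorem}

Both theorems are proved in Section~\ref{packed}.

\section{Set partitions and decomposable elements}\label{partitions}

Let $V$ be a species of vector spaces on nonempty finite sets, and put
$V^\pi=\bigotimes_{B\in\pi}V[B]$. We call $V$ a \emph{twisted $\P_d$-algebra} if
it carries natural maps $\mu_H:V^\pi\to V[I]$ satisfying the axioms above, for
$\pi$ a partition of $I$, $\mu\in\P[\pi]$ and $H$ a marking of $\pi$. Then
$$
V(X)=\bigoplus_{n\ge1}\bigl(V[n]\otimes(\K X)^{\otimes n}\bigr)_{\SG_n}
$$
is a graded $\P_d$-algebra.

Let $LV[I]$ be spanned by symbols $[\mu_H;v]$, bilinear in $\mu\in\P[\pi]$ and
$v\in V^\pi$, where $\pi$ has at least two blocks. We impose the relations
\begin{equation}\label{rel}
\Bigl[(\mu\circ(\nu_B))_H;\ \bigotimes_{D\in\rho}v_D\Bigr]
=\Bigl[\mu_{H/\pi};\ \bigotimes_{B\in\pi}(\nu_B)_{H|B}\bigl((v_D)_{D\subset B}\bigr)\Bigr]
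\end{equation}
for $\rho\le\pi$ and $H$ a marking of $\rho$, where $\pi$ is viewed as a
partition of the set $\rho$. Evaluation is a map $\lambda:LV[I]\to V[I]$. Its
image is the space of \emph{decomposable} elements.

We shall use the following standard fact.
\begin{itemize}
\item[$(*)$] A positively graded algebra which is free is freely generated by
any graded complement $G$ of its decomposables.
\end{itemize}
To see this, filter by the number of factors. The map from the free algebra on
$G$ induces an isomorphism of the associated graded algebras, and the filtration
is finite in each degree.

\begin{lemma}\label{criterion}
The following are equivalent: {\rm(a)} $\lambda$ is injective for every $I$;
{\rm(b)} $V$ is a free twisted $\P_d$-algebra; {\rm(c)} $V(X)$ is a free
$\P_d$-algebra for every $X$.
\end{lemma}

The space $LV[I]$ involves only proper subsets of $I$. Given a species $G$, we
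can therefore define $F[I]=G[I]\oplus LF[I]$ recursively, the operations with at
least two arguments being given by the symbols. The relations \eqref{rel} are
precisely the axioms, so $F$ is the free twisted algebra on $G$. Thus (b)
implies (a). It also implies (c), since $F(X)$ is free on $G(X)$.

Conversely, let $G$ be an equivariant complement of the decomposables of $V$.
Under (a), the morphism $F\to V$ is bijective by induction on $|I|$. Under (c),
the morphism $F(X)\to V(X)$ is bijective by $(*)$. Taking $X=I$ and the
multilinear component shows that $F[I]\to V[I]$ is bijective. \qed

\medskip
The equivalence of (a) and (b) holds, with the same proof, for families indexed
by the nonempty subsets of a fixed finite set. No equivariance is then required.

Take $d=0$ for a moment, and let $\sigma$ be a partition of $I$. Define
$L_\sigma V$ like $LV[I]$, but using only partitions $\rho,\pi\ge\sigma$. It is
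zero when $\sigma$ has one block. For $V=\P$, evaluation gives a map
$$
\lambda_\sigma:L_\sigma\P\longrightarrow\P[I].
$$

\begin{lemma}\label{singleton}
If $\lambda_\sigma$ is injective whenever $\sigma$ has a singleton block, then
it is injective for all $\sigma$.
\end{lemma}

We argue by induction on $|I|$. Choose a block $B_0$ of $\sigma$, and let $Y$ be
the partition obtained from $\sigma$ by breaking $B_0$ into singletons. For
$\emptyset\ne Z\subset Y$, put $V[Z]=\P[\bigcup Z]$. This is a $\P$-algebra
indexed by the subsets of $Y$. Its map $\lambda$ at $Z$ is $\lambda_Z$, where
$Z$ is read as a partition of $\bigcup Z$. This map is injective, by induction
if $Z\ne Y$ and by hypothesis if $Z=Y$. Hence $V$ is free on some family $G$.

Now $\sigma$ defines a partition $\bar\sigma$ of $Y$, and $\lambda_\sigma$ is the
evaluation $L_{\bar\sigma}V\to V[Y]$. For a partition $\pi$ of $Y$, freeness gives
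$$
V^\pi=\bigoplus_{\tau\le\pi}G^\tau\otimes\bigotimes_{B\in\pi}\P[\tau|B],
$$
where $\tau|B$ is the set of blocks of $\tau$ contained in $B$. The relations
\eqref{rel} preserve $\tau$ and the factor $G^\tau$. Therefore
$$
\lambda_\sigma=\bigoplus_\tau\mathrm{id}_{G^\tau}\otimes\lambda_{\sigma_\tau},
$$
where $\sigma_\tau$ is the partition of the set $\tau$ which gathers the blocks
containing an element of $B_0$ and leaves the others alone. Each $\sigma_\tau$
has either a singleton block or only one block, so every summand is
injective. \qed

\medskip
Let now $C$ be a twisted $\Com_d$-algebra, and denote its split products by
$m_H$. For a partition $\pi$ of $I$, they add up to a map
$m_\pi:\bigoplus_HC^\pi\to C[I]$. Call its image $C_\pi$.

\begin{definition}
The algebra $C$ is \emph{factorial} if all the $m_\pi$ are injective, and each
$C[I]$ has a basis whose elements $b$ carry partitions $\sigma(b)$ of $I$ such
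that, for every $\pi$,
$$
C_\pi=\operatorname{span}\{b\mid\sigma(b)\le\pi\}.
$$
The basis need not be stable under permutations.
\end{definition}

Write $(C\otimes C')[I]=C[I]\otimes C'[I]$. If $C$ is factorial over $\Com_d$
and $C'$ over $\Com_e$, then $C\otimes C'$ is factorial over $\Com_{d+e}$, with
\begin{equation}\label{join}
m_{(H,H')}=m_H\otimes m_{H'},\qquad\sigma(b\otimes b')=\sigma(b)\vee\sigma(b').
\end{equation}
Indeed, $m_\pi$ is the tensor product of two injections, and its image is
$C_\pi\otimes C'_\pi$. Likewise, $C\otimes\P$ is a twisted $\P_d$-algebra for
$\mu_H=m_H\otimes\mu$.

\begin{proposition}\label{hadamard}
Let $C$ be factorial over $\Com_d$. Then $C\otimes\P$ is a free twisted
$\P_d$-algebra if and only if $\lambda_{\sigma(b)}$ is injective for every basis
element $b$ of every $C[I]$.
\end{proposition}

Since $m_\pi$ is injective, it identifies the space of symbols attached to $\pi$
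with $C_\pi\otimes\P[\pi]\otimes\P^\pi$. Apply \eqref{split} in $C$. The
relations \eqref{rel} attached to $\rho\le\pi$ become
$$
c\otimes(\mu\circ(\nu_B))\otimes\bigotimes_D\eta_D
=c\otimes\mu\otimes\bigotimes_B\nu_B\circ(\eta_D)_{D\subset B},
$$
where $\eta_D\in\P[D]$ and $c$ runs over a spanning set of $C_\rho\subset C_\pi$.
We may thus let $c$ run over the $b$ with $\sigma(b)\le\rho$. Both the symbols
and the relations now decompose according to $b$, so that
$$
L(C\otimes\P)[I]=\bigoplus_b\,b\otimes L_{\sigma(b)}\P,
\qquad\lambda=\bigoplus_b\lambda_{\sigma(b)}.
$$
The result follows from Lemma~\ref{criterion}. \qed

\section{Packed words and Lyndon factorizations}\label{packed}

Let $\Pi[I]$ be the space of functions $\N^I\to\K$ invariant under the
permutations of $\N$. It has a basis $(p_\sigma)$, where $p_\sigma(w)$ is $1$ if
$w$ is constant on each block of $\sigma$, and $0$ otherwise. On disjoint sets,
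$p_\sigma p_\tau=p_{\sigma\cup\tau}$. So $\Pi$ is factorial over $\Com$, with
$\sigma(p_\tau)=\tau$. Taking $\SG_n$-coinvariants is exact, whence
$\Sym^\P(X)=(\Pi\otimes\P)(X)$. Proposition~\ref{hadamard} and
Lemma~\ref{criterion} give
\begin{equation}\label{wolf}
\P\text{ has the Wolf property}\iff\text{all the }\lambda_\sigma\text{ are injective}.
\end{equation}

Let $W[I]$ be the space of functions of $w\in\N^I$ which depend only on the
packing of $w$. We encode a packed word by the set composition
$s=(S_1,\dots,S_l)$ listing its fibres by increasing value, and write $M_s$ for
its indicator function. Define $m_H$ as the pointwise product, multiplied by the
indicator that $H$ is the set of blocks where $w$ reaches its maximum. As in
Lemma~\ref{structure}, this makes $W$ a twisted $\Com_1$-algebra. By \eqref{Mu},
$$
\QSym_d^\P(X)=(W^{\otimes d}\otimes\P)(X),
$$
with the same operations on both sides.

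\begin{lemma}\label{W}
The algebra $W$ is factorial over $\Com_1$. Every partition with a singleton
block is of the form $\sigma(b)$.
\end{lemma}

Fix a total order on $I$, and compare disjoint subsets by their minima. Call a
set composition \emph{Lyndon} if its first block is its smallest. Cut a
composition $s$ before each block which is smaller than all the preceding ones.
This gives its unique factorization $s=\ell_1\cdots\ell_k$ into Lyndon
compositions with decreasing first blocks.

The pointwise product $Q_s=M_{\ell_1}\cdots M_{\ell_k}$ is the sum of the $M_t$
over the quasi-shuffles $t$ of the $\ell_i$. The lexicographically greatest
shuffle is $s$, because every block of $\ell_i$ exceeds the first blocks of
$\ell_{i+1},\dots,\ell_k$. The quasi-shuffles which are not shuffles have fewer
blocks. So the $Q_s$ are unitriangular over the $M_s$. They form a basis of
$W[I]$, and likewise for every subset of $I$.

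Let $\chi_T$ be the indicator that $T$ is the set of positions of the maximum.
For a composition $s=(s',T)$ of $I$ with last block $T$, put
$$
b_s=\chi_TQ_{s'},
$$
with $Q_{s'}=1$ if $T=I$. Since $\chi_TM_t=M_{(t,T)}$, the $b_s$ are also a
basis, unitriangular over the $M_s$. Let $\sigma(b_s)$ consist of the singletons
of $T$ and the supports of the Lyndon factors of $s'$.

Fix a partition $\pi$. The map $m_\pi$ sends $\bigotimes_BM_{s_B}$, in the
summand $H$, to the indicator of the set of $w$ with packed restrictions $s_B$
and with maximum reached in exactly the blocks of $H$. These sets are nonempty
and pairwise disjoint, so $m_\pi$ is injective.

Knowing $H$ and the $s_B$ amounts to knowing the set $T$ of positions of the
maximum and the packed restrictions of $w$ to the sets $B\setminus T$. Hence,
with $W[\emptyset]=\K$,
$$
W_\pi=\bigoplus_{T\ne\emptyset}\chi_T\cdot\bigotimes_{B\in\pi}W[B\setminus T].
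$$
Using the basis $Q$ in each factor, we see that $W_\pi$ is spanned by the $b_s$
such that each Lyndon factor of $s'$ lies in a block of $\pi$. This is the
condition $\sigma(b_s)\le\pi$.

Finally, suppose that $\sigma$ has a singleton block $T$. List its other blocks
in decreasing order to form $s'$. Then $\sigma(b_{(s',T)})=\sigma$. \qed

\medskip
We can now prove Theorem~\ref{main}. By \eqref{join}, $W^{\otimes d}$ is
factorial over $\Com_d$. If $\P$ has the Wolf property, then \eqref{wolf},
Proposition~\ref{hadamard} and Lemma~\ref{criterion} show that every
$\QSym_d^\P(X)$ is free. Conversely, suppose that these algebras are free. Since
$\sigma(b^{\otimes d})=\sigma(b)$, the map $\lambda_\sigma$ is injective whenever
$\sigma$ has a singleton block. Lemma~\ref{singleton} and \eqref{wolf} give the
Wolf property. \qed

\medskip
We turn to Theorem~\ref{examples}. Let $\sigma$ have at least two blocks. For
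$\Com$, the relations identify every symbol of $L_\sigma\Com$ with a multiple of
the one attached to $\pi=\sigma$, whose image is nonzero. For $\As$, a basic
symbol is a linear order on $I$, together with a nonempty set of cuts which
separate no block of $\sigma$. The relations identify it with the same order
carrying all such cuts. In both cases $\lambda_\sigma$ is injective.

Let $\P$ be Nielsen--Schreier, and let $G$ be a graded complement of the
decomposables of $\Sym^\P(X)$. Setting $a_{x,p}=0$ for $p>N$ maps $\Sym^\P(X)$
onto a graded subalgebra of a free algebra, and this map is injective in degrees
at most $N$. The subalgebra is free, so by $(*)$ the space $G$ satisfies no
relation of degree at most $N$. As $N$ is arbitrary, $\Sym^\P(X)$ is free.

Lastly, the $\M_x$ are a basis of the degree one component of $\QSym_d^\P(X)$.
By Theorem~\ref{main} and $(*)$, they are part of a free generating set. \qed

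\medskip
Permutative algebras satisfy $x(yz)=x(zy)$, and Leibniz algebras satisfy
$[x,[y,z]]+[x,[z,y]]=0$. In both cases $\lambda_{\{1\},\{2,3\}}$ is not
injective, so the freeness in Theorem~\ref{main} fails for every $d$.

The last assertion of Theorem~\ref{examples} also needs some hypothesis. Let
$\P$ describe one binary product whose triple products all vanish. Then
$\P\langle A\rangle$ is zero in degree $3$. But the free $\P_1$-algebra on one
generator has $18$ monomials and only $14$ relations in this degree. We do not
determine the exact class of operads for which this weaker assertion holds.

\section{The associative case}

Take $\P=\As$ and one colour, and write $\WQSym_d$ for $\QSym_d^\As$. The series
\eqref{Mu}, with $\mu$ the concatenation, form a basis $(\M_\bu)$. Let $\M_1$ be
the sum of the variables.

Say that $i$ is a \emph{cut} of a packed word of length $n$ if $1\le i<n$ and,
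ignoring the occurrences of the greatest letter, every letter in a position
$\le i$ is greater than every letter in a position $>i$.

\begin{theorem}\label{assoc}
Over any commutative ring, $\WQSym_d$ is the free $\As_d$-algebra on the
$\M_\bu$ such that $u^1,\dots,u^d$ have no common cut. In particular $\M_1$
generates a free $\As_d$-algebra. Over a field, its Hilbert series is the
compositional inverse of
$$
\phi_d(t)=\sum_{r\ge1}(-1)^{r-1}(2^r-1)^d\,t^r.
$$
\end{theorem}

Give $[n]=\{1,\dots,n\}$ its usual order, and let $\pi_i$ be its partition into
$[1,i]$ and $[i+1,n]$. For $s=(s',T)$, we claim that $\sigma(b_s)\le\pi_i$ if and
only if $i$ is a cut. If each Lyndon factor of $s'$ lies on one side of $i$,
those on the right come first, since the first blocks decrease. So $i$ is a cut.
Conversely, if $i$ is a cut, the blocks of $s'$ on the right come first, and the
first block on the left begins a new factor.

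The decomposables of degree $n$ are therefore spanned by the tensors
$b_{u^1}\otimes\dots\otimes b_{u^d}$ whose indices have a common cut. By
unitriangularity, the $\M_\bu$ without a common cut are a basis of a complement.
They are free generators by Theorems~\ref{main} and~\ref{examples} and $(*)$.

The ground ring plays no role here. Lemma~\ref{W}, the injectivity of
$\lambda_\sigma$ for $\As$, and the decomposition of $\lambda$ in
Proposition~\ref{hadamard} hold over any ring. The group $\SG_n$ permutes freely
the linear orders on $[n]$, so the translates of our complement form an
equivariant complement in $(W^{\otimes d}\otimes\As)[n]$. The coinvariants of the
latter space are $W[n]^{\otimes d}$. This is all that the implications
(a)$\Rightarrow$(b)$\Rightarrow$(c) of Lemma~\ref{criterion} require.

Let $w_n$ be the number of packed words of length $n$, and $h=\sum w_n^dt^n$.
Choose $r-1$ positions, dividing $[n]$ into intervals of sizes $n_1,\dots,n_r$.
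Since $m_\pi$ is injective, there are $(2^r-1)^d\prod w_{n_i}^d$ tuples $\bu$
having all these positions as common cuts. By inclusion--exclusion, the free
generators are counted by $\phi_d(h)$. If $f$ is the Hilbert series of the free
algebra on one generator, then $h=f(\phi_d(h))$, because $\As_d$ is a
nonsymmetric operad. So $f$ is the inverse of $\phi_d$. \qed

\medskip
For $d=1$, the first generators are $\M_1,\M_{121},\M_{132}$, and $\phi_1(h)$ is
the series predicted in \cite{NT2}. For $d=2$, the algebra generated by $\M_1$
has dimensions $1,9,113,1665,26897,\dots$, and $\WQSym_2$ has $1,0,56,2952,\dots$
free generators.

A single ordered alphabet already carries two orders, the given one and its
opposite. Comparing both maxima and minima thus makes the ordinary $\WQSym^+$ an
ennea-algebra. The following is the trialgebra analogue of the Aguiar--Loday
conjecture. The extraction of two alphabets from one follows \cite{Foi}.

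\begin{corollary}
The element $\M_{12}$ generates a free ennea-algebra in $\WQSym^+$.
\end{corollary}

Realize $\WQSym$ on the alphabet $\cdots<a'_2<a'_1<a''_1<a''_2<\cdots$. On words
of even length, define a linear map by
$$
a'_{q_1}a''_{p_1}\cdots a'_{q_n}a''_{p_n}\longmapsto a_{(p_1,q_1)}\cdots a_{(p_n,q_n)},
$$
all other words being sent to $0$. The maximum of such an alternating word is
given by $\max p_i$, and its minimum by $\max q_i$. So the map preserves the nine
products. It sends $\M_{12}$ to $\M_1\in\WQSym_2$, which satisfies no
relation. \qed

\medskip
To split into two parts instead of three, allow only singletons $H_j$, in
markings and in the sums of \eqref{split}. Replace $W[I]$ by the functions on
total orders of $I$. Section~\ref{partitions}, Lemma~\ref{W} and the proof of
Theorem~\ref{assoc} apply unchanged to compositions into singletons. Thus
$\bigoplus_{n\ge1}\FQSym_n^{\otimes d}$, where $\FQSym$ is the algebra of
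permutations, is free for the $2^d$ products. The free generators are the
$d$-tuples of permutations with no common cut, and $2^r-1$ becomes $r$ in
$\phi_d$. For $d=2$, this contains the free quadri-algebra of \cite{Foi,Vong1},
whose dimensions were found in \cite{Val}. For $d=3$, it contains the free
octo-algebra on one generator, of dimensions $1,8,101,1544,\dots$

\section{Commuting Baxter operators}

A \emph{Baxter operator} (of weight $1$) on a $\P$-algebra is a linear map $R$
such that, for all $\mu\in\P(r)$,
\begin{equation}\label{baxter}
\mu(Rz_1,\dots,Rz_r)=R\sum_{\emptyset\ne H\subset[r]}\mu(z_1^H,\dots,z_r^H),
\end{equation}
where $z_i^H$ is $z_i$ if $i\in H$, and $Rz_i$ otherwise. The arrays
$f:\N^d\to\P\langle A\rangle$ form a $\P$-algebra under pointwise operations. It
carries the $d$ commuting Baxter operators
$$
R_jf(p^1,\dots,p^d)=\sum_{k<p^j}f(p^1,\dots,p^{j-1},k,p^{j+1},\dots,p^d).
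$$
Let $\xi_x$ be the array $p\mapsto a_{x,p}$. For $d=1$, the next theorem is due
to Rota \cite{Rota} in the commutative case. In the associative case with one
generator, it is due to Ebrahimi-Fard, Gracia-Bond\'ia and Patras \cite{EGP}.

\begin{theorem}\label{rota}
Let $\P$ have the Wolf property, and $d\ge1$. Under the operations of $\P$ and
the $R_j$, the $\xi_x$ generate the free $\P$-algebra with $d$ commuting Baxter
operators on $X$.
\end{theorem}

We first construct a larger algebra $\B$ which is free over $\P$. Consider
functions of $(k,w)\in\N\times\N^I$, and let $R$ be the summation
$Rf(k,w)=\sum_{k'<k}f(k',w)$. Let $\delta_S$ be the indicator that $w_i=k$ for all
$i\in S$, so that $\delta_\emptyset=1$. Let $s=(S_1,\dots,S_l)$ be a word of
disjoint subsets, which may be empty except for the last one. Put
$$
e_s=R\bigl(\delta_{S_1}R(\delta_{S_2}\cdots R(\delta_{S_l})\cdots)\bigr),
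$$
with $e_s=1$ if $l=0$. Let $U[I]$ be the span of the $\delta_Te_s$, where $T$ is
the complement in $I$ of the support of $s$. We call $l$ the \emph{length} of
$\delta_Te_s$.

These functions are linearly independent. Indeed, $\delta_Te_s$ vanishes unless
$w=k$ on $T$ and the nonempty $S_i$ are the other fibres of $w$, with decreasing
values less than $k$. It is then equal to $\prod_i\binom{g_i-1}{c_i}$. Here the
$g_i$ are the successive gaps between these values, starting from $k$, and $c_i$
is the number of empty sets just before the $i$th nonempty one. For fixed
fibres, these are linearly independent polynomials in the gaps. Note also that
$R(\delta_Te_s)=e_{(T,s)}$.

By \eqref{baxter}, the $e_s$ multiply by quasi-shuffle, letters being merged by
union. Order the subsets of $I$ totally, with $\emptyset$ least, and let
$s=\ell_1\cdots\ell_q$ be the nonincreasing Lyndon factorization of $s$. No
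factor is the one-letter word $\emptyset$, since it would come last. No longer
Lyndon word ends with the least letter. So the $\ell_i$ end with nonempty sets,
and in particular they are distinct.

Radford's theorem \cite{Rad} says that the shuffle of distinct Lyndon words is
their decreasing concatenation plus lexicographically smaller words. The other
terms of the quasi-shuffle are shorter. Hence the products
$\delta_Te_{\ell_1}\cdots e_{\ell_q}$ form a basis of $U[I]$. Attach to such a
product the partition into the singletons of $T$ and the supports of the
$\ell_i$. This shows that $U$ is factorial over $\Com$. By \eqref{join},
\eqref{wolf} and Proposition~\ref{hadamard},
$$
\B=(U^{\otimes d}\otimes\P)(X)
$$
is a free $\P$-algebra. Reading the $d$ arguments $k$ as an array index, and the
$d$ arguments $w$ as indices of variables, we identify $\B$ with an algebra of
arrays. It is stable under the $R_j$ and contains the $\xi_x$.

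The tensors of the functions $\delta_{T_j}e_{s_j}$ are permuted by $\SG_n$. So the
vector space $\B$ is graded by the degree, by the total length, and by the set
$J=\{j\mid T_j=\emptyset\}$. Write $\B^J$ for the components of the last grading.
We have
\begin{equation}\label{J}
\mu(\B^{J_1},\dots,\B^{J_r})\subset\B^{J_1\cap\dots\cap J_r}.
\end{equation}
The operator $R_J=\prod_{j\in J}R_j$ is injective, raises the length by $|J|$,
and has image $\bigoplus_{J'\supset J}\B^{J'}$.

In each degree of each $\B^J$, choose homogeneous elements of increasing lengths
which form a basis modulo decomposables. We do this so that any element of
length at most $l$ is, modulo decomposables, a combination of chosen elements of
length at most $l$. Call $G^J$ the chosen set. In degree one, $G^\emptyset$ can be
taken to consist of the $\xi_x$. By $(*)$, the union of the $G^J$ freely
generates $\B$ over $\P$. It now suffices to prove that $G^\emptyset$ freely
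generates $\B$ as an algebra with $d$ commuting Baxter operators.

Let $E$ be such an algebra, and $\varphi:G^\emptyset\to E$ any map. For
$g=R_Jg'\in G^J$ with $J\ne\emptyset$, set $\varphi(g)=R_J\varphi(g')$, and extend
$\varphi$ to a morphism of $\P$-algebras. This is a valid recursion on the
degree and then on the length, since $g'$ is a combination of decomposables and
shorter generators. It is the only possible extension commuting with the
operators.

We check that $\varphi(y)=R_j\varphi(z)$ whenever $y=R_jz$, by the same induction
applied to $y$. By \eqref{J} and the choice of generators, there are two cases
to consider.
\begin{itemize}
\item Suppose $y=\mu(R_jz_1,\dots,R_jz_r)$ with $r\ge2$. As $R_j$ is injective,
$z=\sum_H\mu(z_1^H,\dots,z_r^H)$. Since $\varphi$ commutes with $R_j$ in lower
degrees, the identity \eqref{baxter} in $E$ gives $R_j\varphi(z)=\varphi(y)$.
\item Suppose $y=R_Jg'\in G^J$ with $j\in J$. Then $z=R_{J\setminus\{j\}}g'$. All
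the $R_{J'}g'$ with $J'\subsetneq J$ are shorter than $y$, so by induction
$\varphi(z)=R_{J\setminus\{j\}}\varphi(g')$. Hence
$R_j\varphi(z)=R_J\varphi(g')=\varphi(y)$.
\end{itemize}
This proves the theorem. \qed

\medskip
In particular, an identity holds in all associative, commutative or Lie algebras
with $d$ commuting Baxter operators as soon as it holds for the partial sums of
$d$-dimensional arrays.

\begin{thebibliography}{99}
\small
\bibitem{AL} M. Aguiar, J.-L. Loday, Quadri-algebras,
J. Pure Appl. Algebra 191 (2004), 205--221.
\bibitem{AM} M. Aguiar, S. Mahajan, On the Hadamard product of Hopf monoids,
Canad. J. Math. 66 (2014), 481--504.
\bibitem{BF} J. Backelin, R. Fr\"oberg, Koszul algebras, Veronese subrings and
rings with linear resolutions, Rev. Roumaine Math. Pures Appl. 30 (1985), 85--97.
\bibitem{BBGN} C. Bai, O. Bellier, L. Guo, X. Ni, Splitting of operations, Manin
products and Rota--Baxter operators, arXiv:1106.6080.
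\bibitem{BCR} E. Burgunder, P.-L. Curien, M. Ronco, Free algebraic structures on
the permutohedra, arXiv:1503.08995.
\bibitem{BR} E. Burgunder, M. Ronco, Tridendriform structure on combinatorial
Hopf algebras, arXiv:0910.0403.
\bibitem{DS} J. Diehl, L. Schmitz, Two-parameter sums signatures and
corresponding quasisymmetric functions, arXiv:2210.14247.
\bibitem{DU} V. Dotsenko, U. Umirbaev, An effective criterion for
Nielsen--Schreier varieties, arXiv:2205.05364.
\bibitem{EGP} K. Ebrahimi-Fard, J. M. Gracia-Bond\'ia, F. Patras, Rota--Baxter
algebras and new combinatorial identities, math/0701031.
\bibitem{Foi} L. Foissy, Free quadri-algebras and dual quadri-algebras,
arXiv:1504.06056.
\bibitem{GK} V. Yu. Gubarev, P. S. Kolesnikov, Operads of decorated trees and
their duals, arXiv:1401.3534.
\bibitem{Hof} M. E. Hoffman, Quasi-shuffle products,
J. Algebraic Combin. 11 (2000), 49--68.
\bibitem{Ler1} P. Leroux, Ennea-algebras, math/0309213.
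\bibitem{Ler2} P. Leroux, On some remarkable operads constructed from Baxter
operators, math/0311214.
\bibitem{Liv} M. Livernet, From left modules to algebras over an operad:
application to combinatorial Hopf algebras, math/0607427.
\bibitem{LR} J.-L. Loday, M. O. Ronco, Trialgebras and families of polytopes,
Contemp. Math. 346 (2004), 369--398.
\bibitem{NT1} J.-C. Novelli, J.-Y. Thibon, Construction de trig\`ebres
dendriformes, math/0510218.
\bibitem{NT2} J.-C. Novelli, J.-Y. Thibon, Polynomial realizations of some
trialgebras, math/0605061.
\bibitem{Rad} D. E. Radford, A natural ring basis for the shuffle algebra and an
application to group schemes, J. Algebra 58 (1979), 432--454.
\bibitem{Rota} G.-C. Rota, Baxter algebras and combinatorial identities I,
Bull. Amer. Math. Soc. 75 (1969), 325--329.
\bibitem{Val} B. Vallette, Manin products, Koszul duality, Loday algebras and
Deligne conjecture, math/0609002.
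\bibitem{Vong1} V. Vong, Combinatorial proofs of freeness of some
$\mathcal P$-algebras, DMTCS Proc. FPSAC 2015, 523--534.
\bibitem{Vong2} V. Vong, On (non-) freeness of some tridendriform algebras,
DMTCS Proc. FPSAC 2016, 1183--1194.
\bibitem{Wolf} M. C. Wolf, Symmetric functions of non-commutative elements,
Duke Math. J. 2 (1936), 626--637.
\end{thebibliography}

\end{document}
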